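# The sharp Hankel condition for matrix $k$-tone functions of fixed order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Franz, Hiai and Ricard proved that a matrix $k$-tone function of order $n$ is of class $C^{2n+k-4}$ and has a positive semidefinite $n\times n$ Hankel matrix of derivatives. We show that this is not optimal for any $n,k\ge3$, and we determine the optimal size of the Hankel matrix for all $n$ and $k$. It is $1+\sum_{i=1}^{n-1}\min(i,\lceil k/2\rceil)$, which equals $1+\binom n2$ for large $k$. Positive definiteness of this matrix is locally sufficient. We also characterize the matrix $k$-tone functions of order $2$ for every $k$.

## 1. Known and new results

Let $I$ be an open interval, $n\ge2$ and $k\ge1$. Let $\mathcal T_{k,n}(I)$ be the class of matrix $k$-tone functions of order $n$ introduced in [FHR]. By [FHR, Proposition 2.6], it consists of the real $f\in C^k(I)$ such that
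$$\frac{d^k}{dt^k}f(A+tX)\Big|_{t=0}\ge0$$
for all Hermitian $n\times n$ matrices $A$ with spectrum in $I$ and all $X\ge0$. For $k=1$ and $k=2$ these are the $n$-monotone and $n$-convex functions.

Write $[y_0,\dots,y_j]f$ for a divided difference, and put
$$H_{k,e}(f;x)=\left[\frac{f^{(k+i+j)}(x)}{(k+i+j)!}\right]_{i,j=0}^{e}.$$
Let $\mathcal H_{k,e}(I)$ be the class of real $f$ such that $[y_0,\dots,y_{k+2e}](fq^2)\ge0$ for all distinct $y_i\in I$ and all real polynomials $q$ of degree at most $e$. For smooth $f$ this means that $H_{k,e}(f;x)\ge0$ on $I$ (see §2).

**Previous results.**

* $\mathcal T_{1,n}=\mathcal H_{1,n-1}$ is the theorem of Löwner, Dobsch and Donoghue [Do].
* $\mathcal T_{2,n}=\mathcal H_{2,n-1}$ was proved by Heinävaara [H1], after work of Kraus and of Hansen and Tomiyama [HT]. The formulation of these two results with $fq^2$ is from [H2].
* For general $k$, [FHR, Theorem 2.1] shows that $f\in\mathcal T_{k,n}$ is $C^{2n+k-4}$ and that $H_{k,n-1}(f;x)\ge0$ almost everywhere. By mollification, $\mathcal T_{k,n}\subset\mathcal H_{k,n-1}$.
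* [FHR, Theorem 3.3] shows that $\bigcap_n\mathcal T_{k,n}=\bigcap_e\mathcal H_{k,e}$.

For fixed $n$ and $k\ge3$, I know of no stronger result. A closing remark in [H1] announces work on $k$-tone functions, but I know of no published version.

**New results.** Throughout, put
$$m=\lceil k/2\rceil,\qquad d=\sum_{i=1}^{n-1}\min(i,m)=\sum_{l=1}^{\min(m,n)}(n-l),\qquad p=k+2d.$$
Thus $d=n-1$ for $k\le2$, $d=2n-3$ for $k=3,4$, and $d=\binom n2$ for $k\ge2n-3$. We have $d>n-1$ exactly when $n,k\ge3$.

**Theorem 1 (necessity).** $\mathcal T_{k,n}(I)\subset\mathcal H_{k,d}(I)$. In particular, if $f\in\mathcal T_{k,n}(I)$, then:

* $f\in C^{p-2}(I)$ and $f^{(p-2)}$ is convex;
* $H_{k,d}(f;x)\ge0$ almost everywhere;
* for all $\alpha_1,\dots,\alpha_{k-1}\in I$, the function $x\mapsto[x,\alpha_1,\dots,\alpha_{k-1}]f$ is matrix monotone of order $d+1$.

For $k\ge2n-3$, this raises the regularity from $C^{2n+k-4}$ to $C^{n^2-n+k-2}$.

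**Theorem 2 (optimality).**

(a) If $f$ is $C^p$ near $x_0$ and $H_{k,d}(f;x_0)$ is positive definite, then $f$ is matrix $k$-tone of order $n$ on a neighbourhood of $x_0$.

(b) Every real $g\in C^p[-1,1]$ is a difference of two members of $\mathcal T_{k,n}(-1,1)$. Consequently, $p$ is the largest integer such that the distributional derivative $f^{(p)}$ is a measure for every $f\in\mathcal T_{k,n}(-1,1)$.

**Theorem 3 (global sufficiency).** $\mathcal H_{k,m(n-1)}(I)\subset\mathcal T_{k,n}(I)$. Moreover, $\mathcal T_{k,2}(I)=\mathcal H_{k,1}(I)$ for every $k$.

**Corollary 4.** Let $I$ be bounded. Then $\mathcal T_{k,n}(I)\subset\mathcal H_{k,e}(I)$ if and only if $e\le d$. The Dobsch-type criterion $\mathcal T_{k,n}(I)=\mathcal H_{k,n-1}(I)$ holds if and only if $n=2$ or $k\le2$.

Theorems 1 and 3 together are a finite-order form of [FHR, Theorem 3.3]. Two questions remain open here for $n,k\ge3$. The first is whether $\mathcal T_{k,n}=\mathcal H_{k,d}$ globally; the converse in Theorem 2(a) is strict and local. The second is whether a member of $\mathcal T_{k,n}$ can fail to be $C^{p-1}$.

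## 2. Preliminaries

If $q(t)=\sum_{i=0}^ec_i(t-x)^{e-i}$, Leibniz's rule gives
$$\frac{(fq^2)^{(k+2e)}(x)}{(k+2e)!}=c^TH_{k,e}(f;x)c.$$
With the mean value theorem for divided differences, this proves the stated description of the smooth members of $\mathcal H_{k,e}$.

A function with nonnegative divided differences of order $j\ge2$ is $C^{j-2}$ and has convex $(j-2)$nd derivative [FHR, Lemma 2.4]. The classes $\mathcal T_{k,n}$ and $\mathcal H_{k,e}$ are defined by translation-invariant families of linear inequalities in finitely many values of $f$; for $\mathcal T_{k,n}$ see [FHR, Definition 1.4]. They are therefore preserved by pointwise limits, and by mollification on slightly smaller intervals. So it suffices to prove inclusions between them for smooth $f$.

Following [H2], we pair functions with rational functions that vanish at infinity, by linear extension of
$$\langle f,(z-a)^{-j-1}\rangle=f^{(j)}(a)/j!.$$
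For a polynomial $Q$ of degree at most $j$,
$$\Big\langle f,\frac{Q(z)}{\prod_{i=0}^j(z-y_i)}\Big\rangle=[y_0,\dots,y_j](fQ).\tag{1}$$
Put $R(z)=(z-A)^{-1}$ and $\chi(z)=\det(z-A)$. For $v\in\mathbb C^n$, let
$$r(z)=r_{A,X,v}(z)=v^*R(XR)^kv.$$
This is the coefficient of $t^k$ in $v^*(z-A-tX)^{-1}v$. The Daleckii–Krein formula says that
$$\frac1{k!}\,v^*\frac{d^k}{dt^k}f(A+tX)\Big|_{t=0}v=\langle f,r\rangle .$$
Hence $f\in C^k(I)$ belongs to $\mathcal T_{k,n}(I)$ exactly when all these pairings are nonnegative. By continuity, it suffices to consider $X>0$.

The function $\chi^{k+1}r$ is a polynomial of degree at most $(n-1)(k+1)$. By (1), we obtain the following continuity property.

**(C)** Suppose that $A_\nu\to A$, where $\operatorname{sp}A\subset I$, and that $r_{A_\nu,X_\nu,v_\nu}$ converges to a rational function $r_*$ at infinitely many points outside $\operatorname{sp}A$. Then $\langle f,r_{A_\nu,X_\nu,v_\nu}\rangle\to\langle f,r_*\rangle$ for every smooth $f$.

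**Example.** The first new case, $n=k=3$, can be checked by hand. Take
$$A=\begin{pmatrix}0&a&0\\a&0&0\\0&0&0\end{pmatrix},\qquad X=\begin{pmatrix}1&0&0\\0&\delta&\delta\\0&\delta&\delta\end{pmatrix},\qquad v=\begin{pmatrix}0\\-\delta\\1\end{pmatrix}.$$
Then $r=y^TXy$, where $y=RXRv=O(\delta)$ and
$$y_1=-\frac{\delta a^3}{z(z^2-a^2)^2}+O(\delta^2).$$
So $\delta^{-2}r\to a^6z^{-2}(z^2-a^2)^{-4}$ as $\delta\downarrow0$. Letting $a\to0$ gives $f^{(9)}(0)\ge0$ for smooth $f\in\mathcal T_{3,3}$. The Hankel matrix in [FHR] stops at $f^{(7)}$.

## 3. Proof of Theorem 1

### 3.1. A family of pencils

Put $N=n-1$ and $j_i=\min(i,m)$, so that $\sum_{i=1}^Nj_i=d$. Fix distinct $x_0,\dots,x_N\in I$ and let $D=\operatorname{diag}(x_1,\dots,x_N)$.

Consider the graph on $\{0,\dots,N\}$ with an edge $\{i,l\}$ of weight $\theta_{il}$ whenever $0\le l<j_i$. Fix $\theta_{i,j_i-1}=1$. The remaining weights form a small real parameter
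$$\theta=(\theta_{il})_{l\le j_i-2}.$$
At $\theta=0$, the edges of nonzero weight form a tree in which $i$ has distance $j_i$ from $0$.

Define $b\in\mathbb R^N$ by $b_i=\theta_{i0}$. Let $Y$ be the weighted adjacency matrix on $\{1,\dots,N\}$ plus $n$ times the identity. Then $Y>0$ for small $\theta$, by diagonal dominance. For small $\gamma\in\mathbb R^N$, put
$$B(z,u)=z-D+uY,\qquad \mathcal L(z,u)=\begin{pmatrix}u&-\gamma^T\\-\gamma&B(z,u)\end{pmatrix}.$$

Let $z$ stay at least a fixed positive distance from $x_1,\dots,x_N$. Then $B^{-1}$ is uniformly bounded on a disc $|u|\le u_0$. By Rouché's theorem, for small $\gamma$ the equation $u=\gamma^TB^{-1}\gamma$ has exactly one root in that disc, and this root satisfies $u(z)=O(|\gamma|^2)$. Put
$$\phi(z)=B(z,u(z))^{-1}\gamma,\qquad c(z)=b^T\phi(z).$$
The vector $(1,\phi(z))$ lies in the kernel of $\mathcal L(z,u(z))$. The function $c$ is holomorphic and vanishes at infinity.

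**Proposition 5.** Let $\varphi=\sum_{i=1}^N\varphi_i$, where
$$\varphi_i(z)=\sum_{l=0}^{j_i-1}\frac{\beta_{il}}{(z-x_i)^{l+1}},\qquad\beta_{il}\in\mathbb R,\quad\beta_{i,j_i-1}\ne0.$$
As $\eta\downarrow0$, one can choose $\theta\to0$ and $\gamma=O(\eta^{1/(2m-1)})$ so that $c/\eta\to\varphi$ uniformly near infinity.

*Proof.* **Step 1: a normal form near $(z,u)=(x_i,0)$.** Fix $i\ge1$. Near this point, we can eliminate from $\mathcal L\psi=0$ all coordinates except $\psi_0$ and $\psi_i$. This gives
$$S\binom{\psi_0}{\psi_i}=0,\qquad S=\begin{pmatrix}s_0&\Gamma\\\Gamma&s_1\end{pmatrix},\qquad\sum_{a=1}^Nb_a\psi_a=\ell\binom{\psi_0}{\psi_i}.$$
The Schur complement $S$ and the row vector $\ell$ are analytic in $(z,u,\gamma,\theta)$. At $\gamma=0$ we have $s_0=u$, $\Gamma=0$ and $s_1=z-x_i+O(u)$. At $u=0$ we have $\Gamma=-\gamma_i$.

Let $\zeta=s_1|_{\gamma=\theta=0}$. Then $(u,\zeta)$ are local coordinates. Let $\mathcal A$ be the Banach algebra of real power series in $(u,\zeta)$ that converge absolutely on a fixed small closed bidisc. Consider the equation
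$$\alpha s_0+\alpha's_1+(1+\alpha\alpha')\Gamma+\kappa_i=0.\tag{2}$$
The unknowns are $\alpha\in\mathcal A$, an element $\alpha'\in\mathcal A$ depending only on $\zeta$, and $\kappa_i\in\mathbb R$.

At $\gamma=\theta=0$, the linearization at the zero solution is
$$(\alpha,\alpha',\kappa_i)\mapsto\alpha u+\alpha'\zeta+\kappa_i.$$
This is an isomorphism onto $\mathcal A$. The implicit function theorem gives a unique small solution of (2), analytic in $(\gamma,\theta)$. It vanishes when $\gamma=0$. Differentiating (2) and evaluating at $u=\zeta=0$ shows that, at $(\gamma,\theta)=0$,
$$\partial\kappa_i/\partial\gamma_{i'}=\delta_{ii'},\qquad\partial\kappa_i/\partial\theta=0.\tag{3}$$

With $G=\left(\begin{smallmatrix}1&\alpha\\\alpha'&1\end{smallmatrix}\right)$, equation (2) says that
$$G^TSG=\begin{pmatrix}U&-\kappa_i\\-\kappa_i&Z\end{pmatrix}.$$
Here $(U,Z)$ is a small analytic perturbation of $(u,\zeta)$, so it is again a coordinate system. Write
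$$\ell G=(W_0,W_1),\qquad W_e=\sum_{a,j\ge0}W_{e,a,j}U^aZ^j.$$
These functions are holomorphic and bounded on a fixed bidisc $|U|,|Z|<R_0$, and depend analytically on the parameters.

Fix a small $\rho<R_0/4$ that works for every $i$. On the annulus $\rho\le|z-x_i|\le3\rho$, substitute $u=u(z)$. As $(\gamma,\theta)\to0$, we have $U\to0$ and $Z\to z-x_i$ uniformly there. Since $S(1,\phi_i)^T=0$, it follows that $U=\kappa_i^2/Z$ and that $(1,\phi_i)^T$ is proportional to $G(1,\kappa_i/Z)^T$. Therefore
$$\Big(1+\frac{\alpha\kappa_i}Z\Big)c=W_0+\frac{\kappa_i}ZW_1=h_i(Z)+\sum_{l\ge0}\frac{\kappa_i^{2l+1}\pi_{il}}{Z^{l+1}},\tag{4}$$
where $h_i$ is holomorphic in $|Z|<R_0$ and
$$\pi_{il}=\sum_{j\ge0}\kappa_i^{2j}\big(W_{1,j+l,j}+\kappa_iW_{0,j+l+1,j}\big).$$
By Cauchy's estimates, $\pi_{il}$ is analytic in $(\gamma,\theta)$ and $|\pi_{il}|\le C^{l+1}$.

**Step 2: the $\kappa_i$ and the $\pi_{il}$ with $l\le j_i-2$ are local coordinates on the parameter space.** Suppose $\gamma=0$. Then $G=1$ and $U=u$. The curve $Z=0$ is $z=\lambda(u)$, where $\lambda(u)$ is the eigenvalue of $D-uY$ near $x_i$. Hence
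$$\sum_l\pi_{il}u^l=b^T\psi(u),$$
where $\psi(u)$ is the corresponding eigenvector with $\psi_i=1$. For $a\ne i$, it satisfies
$$(\lambda-x_a+nu)\psi_a=-u\sum_{a'\ne a}Y_{aa'}\psi_{a'}.$$
Iterating gives
$$\sum_l\pi_{il}u^l=\sum(\text{product of the edge weights})\prod_{\nu=1}^e\frac{-u}{\lambda(u)-x_{a_\nu}+nu}.$$
The sum is over all walks $i,a_1,\dots,a_e,0$ with $e\ge0$ and $a_\nu\notin\{0,i\}$. Such a walk contributes $O(u^e)$.

At $\theta=0$ there is a unique shortest contributing walk, and it has $e=j_i-1$. So $\pi_{il}=0$ for $l\le j_i-2$, while $\pi_{i,j_i-1}$ has a nonzero value $\pi_i^0$.

The derivative with respect to $\theta_{i'l'}$ at $\theta=0$ involves the walks that use the edge $\{i',l'\}$ once and otherwise use tree edges. After crossing that edge, such a walk needs at least $l'$ further steps. Thus $e\ge l'$. Equality holds only for the walk $i',l',l'-1,\dots,0$, which requires $i=i'$. Consequently, for $l\le l'$, the derivative $\partial\pi_{il}/\partial\theta_{i'l'}$ is nonzero exactly when $(i,l)=(i',l')$.

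This Jacobian is therefore triangular and invertible. Together with (3), this shows that
$$(\gamma,\theta)\mapsto\big((\kappa_i)_i,(\pi_{il})_{l\le j_i-2}\big)$$
is a local diffeomorphism taking $0$ to $0$.

**Step 3: choice of the parameters.** By Step 2, for small $\eta>0$ we can prescribe
$$\kappa_i^{2j_i-1}=\frac{\eta\beta_{i,j_i-1}}{\pi_i^0},\qquad\pi_{il}=\frac{\eta\beta_{il}}{\kappa_i^{2l+1}}\quad(l\le j_i-2).$$
Indeed, the exponent $2j_i-1$ is odd, and all the prescribed values tend to $0$. Since the $\kappa_i$ vanish at $\gamma=0$, (3) gives
$$|\gamma|=O(\max_i|\kappa_i|)=O(\eta^{1/(2m-1)}).$$
The terms with $l\ge j_i$ in (4) sum to $O(|\kappa_i|^{2j_i+1})=o(\eta)$. Thus, uniformly on the $i$th annulus,
$$(1+o(1))\,c(z)=h_i(Z)+\eta\,(\varphi_i(z)+o(1)).\tag{5}$$

Let $K$ be the larger of $\eta$ and the maximum of $|c|$ on the circles $|z-x_i|=3\rho$. The $Z$-image of the $i$th circle winds once around the disc $|Z|\le2\rho$. By (5) and Cauchy's formula, $h_i=O(K)$ on that disc. By (5) again, $c=O(K)$ on the circles $|z-x_i|=\rho$. The maximum principle extends this bound to their common exterior.

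Every sequence $\eta\to0$ therefore has a subsequence along which $c/K\to c_*$ and the $h_i/K$ converge locally uniformly, and $\eta/K\to\omega\in[0,1]$. By (5), $c_*-\omega\varphi$ extends holomorphically into each disc. It vanishes at infinity, so $c_*=\omega\varphi$. The definition of $K$ rules out $\omega=0$. Hence $c/\eta\to\varphi$. ∎

### 3.2. Completion of the proof

Let $f\in\mathcal T_{k,n}(I)$ be smooth. Let $q$ be a real polynomial of degree at most $d$ with $q(x_i)\ne0$ for $i\ge1$. Write
$$\frac{q(z)}{\prod_{i=1}^N(z-x_i)^{j_i}}=\beta+\varphi(z)$$
with $\beta$ constant and $\varphi(\infty)=0$, and apply Proposition 5. For $v_0=(\eta\beta,b)$, block inversion gives
$$v_0^T\mathcal L^{-1}v_0=b^TB^{-1}b+\frac{(\eta\beta+b^TB^{-1}\gamma)^2}{u-\gamma^TB^{-1}\gamma}=\frac{(\eta\beta+c)^2}{(1+\phi^TY\phi)(u-u(z))}+E(z,u).$$
Let $z$ lie on a fixed large circle. Then $E$ is holomorphic for $|u|\le u_0$. It is uniformly bounded there, because it is uniformly bounded on $|u|=u_0$.

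Put $\delta=\eta^{4/(4m-1)}$ and substitute $u=\delta(z-x_0)-t$. Let $r_\eta(z)$ be the coefficient of $t^k$. Since $u(z)=O(\eta^{2/(2m-1)})=o(\delta)$, we obtain
$$r_\eta(z)=\frac{(1+o(1))(\eta\beta+c(z))^2}{\delta^{k+1}(z-x_0)^{k+1}}+O(1).$$
Also $\delta^{k+1}=o(\eta^2)$, because $k+1\ge2m$. Therefore
$$\frac{\delta^{k+1}}{\eta^2}\,r_\eta(z)\longrightarrow\frac{q(z)^2}{(z-x_0)^{k+1}\prod_{i=1}^N(z-x_i)^{2j_i}}.\tag{6}$$

It remains to identify $r_\eta$. We have $\mathcal L(z,\delta(z-x_0)-t)=zP-A_0-tX_0$, where
$$X_0=1\oplus Y,\qquad P=\delta\oplus(1+\delta Y),\qquad A_0=\begin{pmatrix}0&\gamma^T\\\gamma&D\end{pmatrix}+\delta x_0X_0.$$
So $r_\eta=r_{A,X,v}$ with
$$A=P^{-1/2}A_0P^{-1/2},\qquad X=P^{-1/2}X_0P^{-1/2}>0,\qquad v=P^{-1/2}v_0.$$
Since $|\gamma|^2=o(\delta)$, we have $A\to\operatorname{diag}(x_0,\dots,x_N)$.

By (C), $f$ pairs nonnegatively with the limit in (6). The denominator there has degree $p+1$. By continuity, we may drop the condition $q(x_i)\ne0$. Letting all $x_i$ tend to $x$ and using (1) gives $(fq^2)^{(p)}(x)\ge0$. This proves $\mathcal T_{k,n}\subset\mathcal H_{k,d}$.

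The first two consequences in Theorem 1 follow from §2. For the third, let $g(x)=[x,\alpha_1,\dots,\alpha_{k-1}]f$. Then $f-g\prod_i(x-\alpha_i)$ is a polynomial of degree at most $k-2$, so
$$[y_0,\dots,y_{2d+1}](gq^2)=[y_0,\dots,y_{2d+1},\alpha_1,\dots,\alpha_{k-1}](fq^2)\ge0.$$
Hence $g\in\mathcal H_{1,d}=\mathcal T_{1,d+1}$. ∎

## 4. A uniform growth estimate

In this section $\|A\|\le1$, $X>0$ and $v\ne0$. The constants implied by $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $n$ and $k$. For matrices, these symbols refer to the Löwner order. Put
$$M(z)=X^{-1/2}(z-A)X^{-1/2},\qquad T=M^{-1},\qquad w=X^{-1/2}v.$$
Then $r=w^*T^{k+1}w$, which is positive on $[2,3]$. Let $\|r\|=\max_{[2,3]}r$.

**Proposition 6.** If $0<\operatorname{dist}(z,\operatorname{sp}A)\le4$, then
$$|r(z)|\lesssim\|r\|\operatorname{dist}(z,\operatorname{sp}A)^{-p-1}.$$

Counting poles would give only the exponent $n(k+1)$. We improve on this by comparing $r$ with a ratio of Gram determinants. Two lemmas are needed.

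**Lemma 7.** Let $\mu\ne0$ be a finite positive measure supported on at most $n$ nonzero real points. Let $Q_j=\min\int P^2d\mu$, the minimum being over monic real polynomials of degree $j$. There are an index $0\le j<\min(m,n)$ and an atom $\tau$ of $\mu$ such that
$$\int x^{2m-2}d\mu\asymp Q_j\,|\tau|^{2(m-1-j)}.$$

*Proof.* Let $\tau$ be an atom contributing most to the integral. Rescale $x$ and $\mu$ so that $|\tau|=1$ and the integral equals $1$. Then $\mu\{\tau\}\ge1/n$ and $Q_{m-1}\le1$.

Let $j\le m-1$ be the first index with $Q_j\le9^{m-1}+16$. It suffices to prove $Q_j\gtrsim1$; this also forces $j<n$. Choose a minimizer $P$ with real roots, which is possible by replacing roots with their real parts. If all its roots have modulus less than $3/4$, then $Q_j\ge16^{-j}/n$.

Otherwise, delete one root of modulus at least $3/4$, and replace each remaining root of modulus at least $1$ by $0$. The resulting monic polynomial $\tilde P$ satisfies
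$$|\tilde P(x)|\le4|P(x)|\quad(|x|\le\tfrac12),\qquad|\tilde P(x)|\le(3|x|)^{m-1}\quad(|x|>\tfrac12).$$
Hence $9^{m-1}+16<Q_{j-1}\le16Q_j+9^{m-1}$, and $Q_j>1$. ∎

**Lemma 8.** Fix $a\in[-1,1]$. For each $0<\rho\le4$ there are a point $x_\rho\in[a-\rho,a+\rho]$ and a closed interval $J_\rho$ centred at $x_\rho$, of length $\asymp\rho$ and at distance $\gtrsim\rho$ from $\operatorname{sp}A$, with the following properties. The matrices $K_\rho=|T(x_\rho)|$ satisfy
$$|T(x)|\asymp K_\rho\quad(x\in J_\rho),\qquad K_{\rho'}\lesssim\frac{\rho}{\rho'}K_\rho\quad(\rho'\le\rho).$$
Moreover, we may take $J_4\subset[2,3]$.

*Proof.* Let $e_j(z)$, $0\le j\le n$, be the elementary symmetric functions of the eigenvalues of $M(z)$. They are nonzero polynomials of degree at most $n$. Choose an interval $J\subset[a-\rho,a+\rho]$ of length $\gtrsim\rho$ and at distance $\gtrsim\rho$ from all their complex zeros. On $J$, each $|e_j|$ is constant up to a bounded factor.

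If $\lambda$ is an eigenvalue of $M(x)$, the two largest terms in $\sum_j(-1)^je_j(x)\lambda^{n-j}=0$ are comparable. So $|\lambda|\asymp|e_j/e_i|^{1/(j-i)}$ for some $i<j$. Thus, on $J$, $\log|\lambda|$ stays within $O(1)$ of a fixed set of $O(1)$ numbers. By connectedness, it has oscillation $O(1)$ along each continuous eigenvalue branch.

By Rellich's theorem, $M(x)$ has analytic eigenvalues $\lambda_i$ and orthonormal eigenvectors $\psi_i$. They satisfy $\lambda_i'=\psi_i^*X^{-1}\psi_i>0$. Therefore
$$\int_J\operatorname{tr}\big(X^{-1}|T(x)|\big)\,dx=\sum_i\int_J\frac{\lambda_i'}{|\lambda_i|}\,dx=O(1).$$
So there is $x_\rho\in J$ with
$$h\,\|K_\rho^{1/2}X^{-1}K_\rho^{1/2}\|\le\tfrac12,\qquad h=c_0\rho,\tag{7}$$
where $c_0=c_0(n)\in(0,1/8]$. For $\rho=4$ we instead take $x_4=5/2$. It satisfies (7) because $M(5/2)\ge X^{-1}$. Put $J_\rho=[x_\rho-h/2,x_\rho+h/2]$.

For $t\ge0$,
$$K_\rho^{1/2}(M(z)+it)K_\rho^{1/2}=\big(\operatorname{sgn}M(x_\rho)+itK_\rho\big)+(z-x_\rho)K_\rho^{1/2}X^{-1}K_\rho^{1/2}.$$
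The first summand is normal, with eigenvalues of modulus at least $1$. By (7), the sum has an inverse of norm at most $2$ when $|z-x_\rho|\le h$. Taking $t=0$ shows that this disc avoids $\operatorname{sp}A$. For $t>0$ and a vector $y\ne0$, the function $F(z)=y^*(M(z)+it)^{-1}y$ satisfies
$$|F(z)|\le2y^*K_\rho y\qquad(|z-x_\rho|\le h).\tag{8}$$

The rational function $F$ has at most $n$ poles and maps the upper half-plane into the lower half-plane. Let $\rho'\le\rho$, $h'=c_0\rho'$ and $x\in J_{\rho'}$. By (8) at scale $\rho'$, the poles of $F$ are at distance at least $h'/2$ from $x$. Its zeros are at least as close to $x$ as to $x+ih'$. Factoring $F$ therefore gives
$$|F(x)|\le3^n|F(x+ih')|.$$
The Schwarz–Pick lemma gives $|F'/F|\le1/\operatorname{Im}z$. Integrate this from $x+ih'$ to $x+ih$, and then to $x_\rho+ih$. With (8), we get
$$|F(x)|\lesssim(\rho/\rho')\,y^*K_\rho y.$$
On the other hand, choosing $t$ to be a suitable $|\lambda_i(x)|$ gives
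$$|F(x)|\ge\sum_i\frac{t\,|\psi_i^*y|^2}{\lambda_i^2+t^2}\ge\frac{y^*|T(x)|y}{2n}.$$
Thus $|T(x)|\lesssim(\rho/\rho')K_\rho$ on $J_{\rho'}$.

In particular, $|T(x)|\lesssim K_\rho$ on $J_\rho$. These two matrices have comparable determinants, since $\det T=\det X/\chi$. Hence $|T(x)|\asymp K_\rho$. ∎

*Proof of Proposition 6.* Fix $a\in\operatorname{sp}A$ and apply Lemma 8. For $\rho'\le\rho$, write
$$L=\rho/\rho',\qquad\Theta=|\chi(x_\rho)/\chi(x_{\rho'})|\lesssim L^n.$$
On $J_\rho$ we have $|\chi|\asymp|\chi(x_\rho)|$. By Lagrange interpolation, every vector polynomial $\Pi$ of degree at most $e=O(1)$ satisfies
$$L^{-e}\max_{J_\rho}\|\Pi\|\lesssim\max_{J_{\rho'}}\|\Pi\|\lesssim\max_{J_\rho}\|\Pi\|.\tag{9}$$

**Exterior powers.** For $1\le l\le n$, let
$$\xi_l=Tw\wedge T^2w\wedge\dots\wedge T^lw,\qquad\xi_0=1.$$
Diagonalizing $A$ shows that $\chi\,\Lambda^lT$ is a polynomial. Since $\xi_l=(\Lambda^lT)(w\wedge\xi_{l-1})$, so is $\chi^l\xi_l$. At infinity, $\xi_l$ vanishes to order at least $l(l+1)/2$. Therefore
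$$\deg(\chi^l\xi_l)\le d_l:=\sum_{j=1}^l(n-j).\tag{10}$$

Write $k+1=2m+\varepsilon$ with $\varepsilon\in\{0,1\}$, and define
$$\Phi(\rho)=\max_{J_\rho}\|K_\rho^{\varepsilon/2}T^mw\|^2,\qquad\Delta_l(\rho)=\max_{J_\rho}\|(\Lambda^lK_\rho)^{\varepsilon/2}\xi_l\|^2.$$
Then $|r|\lesssim\Phi(\rho)$ on $J_\rho$, and $\Phi(4)\lesssim\|r\|$. Lemma 8 and (9), applied to the polynomial $\chi^mT^mw$, give
$$\Phi(\rho)\lesssim\Phi(2\rho)\qquad(\rho\le2).\tag{11}$$

**The type of a scale.** Each function maximized above is a polynomial of bounded degree divided by a power of $\chi$. Choose $x\in J_\rho$ at distance $\gtrsim\rho$ from the complex zeros of those polynomials that are not identically zero. At this $x$, all these functions are comparable to their maxima.

Let $\tau_i$ and $\psi_i$ be the eigenvalues and orthonormal eigenvectors of $T(x)$. Apply Lemma 7 to
$$\mu=\sum_i|\psi_i^*w|^2|\tau_i|^{2+\varepsilon}\delta_{\tau_i}.$$
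Its moment of order $2m-2$ is $\||T|^{\varepsilon/2}T^mw\|^2\asymp\Phi(\rho)$. The Gram determinant of the first $l$ monomials in $L^2(\mu)$ is $\|(\Lambda^l|T|)^{\varepsilon/2}\xi_l\|^2\asymp\Delta_l(\rho)$. The number $Q_{l-1}$ is the ratio of consecutive Gram determinants. Hence, for some $1\le l\le\min(m,n)$ and some $i$,
$$\Phi(\rho)\asymp\frac{\Delta_l(\rho)}{\Delta_{l-1}(\rho)}\,\sigma_i(\rho)^{2(m-l)},\tag{12}$$
where $\sigma_i(\rho)$ is the $i$th largest eigenvalue of $K_\rho$. Choose one such pair $(l,i)$ and call it the type of $\rho$.

**Two scales of the same type.** Suppose $\rho'\le\rho$ both have type $(l,i)$. The eigenvalues of $K_\rho^{-1/2}K_{\rho'}K_\rho^{-1/2}$ are $\lesssim L$ and have product $\Theta$. Therefore $\sigma_i(\rho')\lesssim L\sigma_i(\rho)$, and
$$\Lambda^lK_{\rho'}\lesssim L^l\Lambda^lK_\rho,\qquad\Lambda^{l-1}K_{\rho'}\gtrsim\Theta L^{-(n-l+1)}\Lambda^{l-1}K_\rho.$$
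By (9) and (10),
$$\Delta_l(\rho')\lesssim L^{\varepsilon l}\Theta^{2l}\Delta_l(\rho),$$
$$\Delta_{l-1}(\rho')\gtrsim\big(\Theta L^{-(n-l+1)}\big)^\varepsilon\,\Theta^{2l-2}L^{-2d_{l-1}}\Delta_{l-1}(\rho).$$
Insert these in (12). Since $d_l=d_{l-1}+n-l\le d$, we get
$$\frac{\Phi(\rho')}{\Phi(\rho)}\lesssim\Theta^{2-\varepsilon}L^{\varepsilon(n+1)+2d_{l-1}+2(m-l)}\lesssim L^{2d_l+2m+\varepsilon}\le L^{p+1}.\tag{13}$$

**Conclusion.** Consider the scales $4,2,1,\frac12,\dots$. Starting at any one of them, move to the largest of these scales with the same type. If that scale is not $4$, double it and repeat. No type recurs, so we reach $4$ in at most $n^2$ rounds. By (11) and (13),
$$\rho^{p+1}\Phi(\rho)\lesssim\Phi(4)\lesssim\|r\|.$$
Given $z$, let $a$ be a nearest point of $\operatorname{sp}A$ and take such a scale $\rho\asymp|z-a|$. Then $|\chi(z)|\asymp|\chi(x_\rho)|$. Lagrange interpolation of $\chi^{k+1}r$ on $J_\rho$ gives $|r(z)|\lesssim\max_{J_\rho}|r|\lesssim\Phi(\rho)$. ∎

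**Proposition 9.** Let $g$ be $C^p$ near the convex hull $J_A$ of $\operatorname{sp}A$. Then
$$|\langle g,r\rangle|\lesssim\|r\|\sum_{j=0}^p\max_{J_A}|g^{(j)}|.$$

*Proof.* Let $E$ be a set of consecutive points of $\operatorname{sp}A$, and let $r_E$ be the sum of the principal parts of $r$ at $E$. Suppose $0<\rho\le1$, $\operatorname{diam}E\le n\rho$, and the rest of the spectrum is at distance at least $\rho$ from $E$. We prove by induction on $|E|$ that
$$|\langle g,r_E\rangle|\lesssim\|r\|\sum_{j=0}^p\rho^{j-p}\max_{\operatorname{conv}E}|g^{(j)}|.\tag{14}$$
The proposition is the case $E=\operatorname{sp}A$, $\rho=1$.

Write $g=P+g_1$, where $P$ is the Taylor polynomial of degree $p$ at a point of $E$. We have $\langle P,r_E\rangle=\frac1{2\pi i}\oint Pr\,dz$, the contour being at distance $\rho/2$ from $\operatorname{conv}E$. By Proposition 6, this term is bounded by the right side of (14).

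If $|E|=1$, then $\langle g_1,r_E\rangle=0$, since the pole has order at most $k+1\le p+1$.

Otherwise put $\rho'=\operatorname{diam}E/n\le\rho$, and split $E$ at its largest gap. Both parts satisfy the hypotheses with $\rho'$ in place of $\rho$. On $\operatorname{conv}E$, Taylor's theorem gives
$$|g_1^{(j)}|\lesssim(\rho')^{p-j}\max_{\operatorname{conv}E}|g^{(p)}|.$$
Applying the induction hypothesis to $g_1$ on each part proves (14). ∎

## 5. Proof of Theorem 2

**(a)** Assume $x_0=0$. If the assertion fails, there are $A_\nu\to0$, $X_\nu>0$ and $v_\nu$ whose functions $r_\nu$ satisfy
$$\|r_\nu\|=1,\qquad\langle f,r_\nu\rangle<0.$$
The polynomials $\chi_\nu^{k+1}r_\nu$ have bounded coefficients. Along a subsequence, $r_\nu$ therefore converges on $\mathbb C\setminus\{0\}$ to
$$r_*(z)=z^{-k-1}W(1/z),$$
where $W$ is a nonzero polynomial.

Proposition 6 gives $\deg W\le2d$. For real $x$ with $|x|>\|A_\nu\|$, the matrix $xT_\nu(x)$ is positive definite, so $x^{k+1}r_\nu(x)\ge0$. Hence $W\ge0$ on $\mathbb R$. We may thus write $W(y)=|\sum_{i=0}^dc_iy^i|^2$ for real $y$, with $0\ne c\in\mathbb C^{d+1}$.

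Let $P$ be the Taylor polynomial of $f$ of degree $p$ at $0$. By (C),
$$\langle P,r_\nu\rangle\to\langle P,r_*\rangle=c^*H_{k,d}(f;0)c>0.$$
By Proposition 9, $\langle f-P,r_\nu\rangle\to0$. This contradicts $\langle f,r_\nu\rangle<0$.

**(b)** Let $f_0(x)=\int_2^3(t-x)^{-1}dt$. For $\|A\|<1$,
$$\langle f_0,r\rangle=\int_2^3r(t)\,dt\asymp\|r\|.$$
The comparison holds because, on $[2,3]$, $\chi\asymp1$ and $\chi^{k+1}r$ is a nonnegative polynomial of bounded degree. By Proposition 9, both $Cf_0$ and $g+Cf_0$ belong to $\mathcal T_{k,n}(-1,1)$ for large $C$.

By Theorem 1, $f^{(p)}$ is a positive measure for every $f\in\mathcal T_{k,n}$. Now choose $g^{(p)}$ continuous and nowhere differentiable, and put $f=g+Cf_0$. Then $f^{(p)}$ is not locally of bounded variation, so no higher derivative of $f$ is a measure. ∎

## 6. Proofs of Theorem 3 and Corollary 4

Let $f\in\mathcal H_{k,e}(I)$ be smooth. A polynomial $Q$ of degree at most $2e$ that is nonnegative on $\mathbb R$ is a sum of two squares. So (1) gives
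$$\Big\langle f,\frac{Q(z)}{\prod_{i=0}^{k+2e}(z-y_i)}\Big\rangle\ge0\qquad(y_i\in I).\tag{15}$$
We keep the notation $M,T,w$ of §4, now with $\operatorname{sp}A\subset I$.

*Proof of Theorem 3.* The vector polynomial $\Pi=\chi^mT^mw$ has degree at most $m(n-1)$. By the spectral theorem for $A$, we can write $T=\sum_ju_ju_j^*/(z-a_j)$ with constant vectors $u_j$ and $a_j\in\operatorname{sp}A$. For real $z$,
$$r=\frac{\|\Pi\|^2}{\chi^{2m}}\quad(k=2m-1),\qquad r=\sum_j\frac{|u_j^*\Pi|^2}{(z-a_j)\chi^{2m}}\quad(k=2m).$$
Each term has the form (15) with $e=m(n-1)$. This proves the first assertion.

Now let $n=2$, so that $d=1$. By Theorem 1, it remains to show $\mathcal H_{k,1}\subset\mathcal T_{k,2}$. After scaling and a unitary change of basis, $w=(1,0)^T$. Then
$$w^*(M-t)^{-1}w=\frac1{M_{11}-t}+\frac{M_{12}M_{21}}{(M_{11}-t)\det(M-t)}.$$
Let $d\psi$ be the uniform probability measure on the unit sphere of $\mathbb C^2$. Every positive definite $2\times2$ matrix $K$ satisfies
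$$\frac1{\det K}=\int\frac{d\psi}{(\psi^*K\psi)^2}.$$
To see this, diagonalize $K$ and use that $|\psi_1|^2$ is uniform on $[0,1]$. Apply the formula to $K=M-t$ and take the coefficient of $t^k$. For large real $z$, we obtain
$$r=\frac1{M_{11}^{k+1}}+\sum_{j=0}^k(j+1)\int\frac{M_{12}M_{21}}{M_{11}^{k-j+1}(\psi^*M\psi)^{j+2}}\,d\psi.$$

We may pair this identity with $f$ under the integral sign. For polynomial $f$ this follows by comparing expansions at infinity, and for smooth $f$ by approximation.

Each $\psi^*M(z)\psi$, including $M_{11}$, is a positive multiple of $z-y$ for some $y\in\operatorname{conv}(\operatorname{sp}A)$. The numerator $M_{12}M_{21}$ has degree at most $2$ and is nonnegative on $\mathbb R$. So for smooth $f\in\mathcal H_{k,1}$, each integrand pairs nonnegatively with $f$ by (15). The first term does too, since $f^{(k)}\ge0$. ∎

*Proof of Corollary 4.* The classes are preserved by increasing affine changes of variable. It therefore suffices to give counterexamples on some small interval around $0$.

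For $e\le d$, the inclusion follows from Theorem 1, since $H_{k,e}$ is a principal submatrix of $H_{k,d}$. For $e>d$, choose a polynomial $f$ with $H_{k,d}(f;0)>0$ and $f^{(k+2e)}(0)<0$. Near $0$, it belongs to $\mathcal T_{k,n}$ by Theorem 2(a), but not to $\mathcal H_{k,e}$.

If $n=2$ or $k\le2$, Theorems 1 and 3 give $\mathcal T_{k,n}=\mathcal H_{k,n-1}$. Otherwise $d>n-1$. Choose a polynomial $f$ with $H_{k,n-1}(f;0)>0$ and $f^{(p)}(0)<0$. Near $0$, it belongs to $\mathcal H_{k,n-1}$, but by Theorem 1 it does not belong to $\mathcal T_{k,n}$. ∎
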